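\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{plain}\newtheorem{Theorem}{Theorem}[section]
\theoremstyle{plain}\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{plain}\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{plain}\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\CA{{\mathcal{A}}}
\def\CO{{\mathcal{O}}}
\def\fa{{\mathfrak{a}}}
\def\fb{{\mathfrak{b}}}
\def\Br{\mathrm{Br}}
\def\End{\mathrm{End}}
\def\Endbar{\underline{\mathrm{End}}}
\def\Id{\mathrm{Id}}
\def\Ind{\mathrm{Ind}}
\def\rk{\mathrm{rk}}
\def\tr{\mathrm{tr}}
\def\Tr{\mathrm{Tr}}
\def\ten{\otimes}

\title[Heights of Kn\"orr lattices]{The heights of Kn\"orr lattices
in blocks of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

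\begin{document}

\begin{abstract}
Let $B$ be a $p$-block of a finite group with defect group $D$, where
$p\geq 7$, and let $a\geq 2$. We show that $B$ has a Kn\"orr lattice of defect
$a$ over some extension of the coefficient ring if and only if
$p^a\leq |D|$ and the exponent of $Z(D)$ is smaller than $p^{2a}$. For the
remaining primes the same holds up to a bounded error. In particular, the abelian
half of Brauer's height zero conjecture fails for Kn\"orr lattices at every
prime, even in blocks with cyclic defect groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $\CO$ be a complete discrete valuation ring with a field of fractions $K$
of characteristic zero and an algebraically closed residue field $k$ of prime
characteristic $p$. Denote by $v$ the valuation with $v(p)=1$, and let $G$ be a
finite group. A nonzero $\CO G$-lattice $U$ is called {\em virtually
irreducible}, or a {\em Kn\"orr lattice}, if
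$$v(\tr(\alpha))\geq v(\rk(U))$$
for all $\alpha\in\End_{\CO G}(U)$, with equality precisely when $\alpha$ is an
automorphism. These lattices were introduced in \cite{Knorr}. They include the
absolutely irreducible lattices and the indecomposable lattices of rank prime
to $p$. We call
$$a=v(|G|)-v(\rk(U))$$
the {\em defect} of $U$. If $U$ belongs to a block with a defect group $D$ of
order $p^d$, then $d-a$ is the {\em height} of $U$. By Tate duality, $p^a$
generates the annihilator in $\CO$ of the stable endomorphism algebra of $U$.
The same duality characterises the non-projective Kn\"orr lattices inside the
stable category; see Carlson and Jones \cite{CaJo}, Th\'evenaz \cite{Thev}, and
Eisele, Geline, Kessar and Linckelmann \cite{EGKL}. It is shown in \cite{EGKL}
that their heights are invariant under Morita equivalences between blocks.

\medskip
The defects of absolutely irreducible lattices are severely restricted. If $D$
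is abelian, then $a=d$ by the half of Brauer's height zero conjecture proved by
Kessar and Malle \cite{KeMa}. More generally, Robinson's conjecture, proved for
odd $p$ in \cite{FLLMZ}, predicts that $p^a\geq|Z(D)|$. The question
whether all Kn\"orr lattices in blocks with abelian defect groups have height
zero goes back to \cite{Knorr}. We recall an example of even rank for an
elementary abelian $2$-group, due to M.~Geline, for which we are unable to give
a reference; the mere existence of a counterexample is therefore not claimed as
new. The purpose of this paper is to determine which heights actually occur, in
an arbitrary block. The answer depends only on the order of $D$ and
the exponent of its centre.

By an {\em extension} of $\CO$ we mean the valuation ring $\CO'$ of a finite
extension of $K$. We say that $a$ is a {\em Kn\"orr defect} of a block $B$ of
$\CO G$ if the block $\CO'\ten_\CO B$ has a Kn\"orr lattice of defect $a$ for
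some extension $\CO'$. In that case we call $d-a$ a {\em Kn\"orr height} of $B$.

\begin{Theorem} \label{Thm1}
Let $B$ be a block of $\CO G$ with a nontrivial defect group $D$ of order $p^d$,
and let $p^n$ be the exponent of $Z(D)$. Suppose that $p\geq7$, or that $p=5$
and $D$ is abelian. An integer $a\geq 2$ is a Kn\"orr defect of $B$ if and
only if
$$\frac n2<a\leq d.$$
\end{Theorem}

For small primes we obtain the same statement up to an additive constant.
Define an integer $c$ by the following table.
$$\begin{array}{l|cccc}
 & p=2 & p=3 & p=5 & p\geq 7\\ \hline
D\ \text{abelian} & 4 & 2 & 1 & 1\\
D\ \text{nonabelian} & 6 & 3 & 2 & 1
\end{array}$$

\begin{Theorem} \label{Thm2}
Let $p$ be any prime. Let $B$ be a block of $\CO G$ with a nontrivial defect
group $D$ of order $p^d$, and let $p^n$ be the exponent of $Z(D)$.
\begin{itemize}
\item[{\rm (i)}] Every Kn\"orr defect $a$ of $B$ satisfies $n<2a$ and $a\leq d$.
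\item[{\rm (ii)}] Every integer $a$ with $2\leq a\leq d$ and $n+c\leq 2a$ is a
Kn\"orr defect of $B$.
\end{itemize}
\end{Theorem}

\begin{Corollary} \label{Cor1}
Let $B$ be a block of $\CO G$ with a nontrivial abelian defect group $D$ of
order $p^d$.
\begin{itemize}
\item[{\rm (i)}] If $p\geq5$ and $d\geq 3$, or $p=3$ and $d\geq4$, or $p=2$ and
$d\geq 6$, then $1$ is a Kn\"orr height of $B$.
\item[{\rm (ii)}] If $p\geq5$ and $D$ is cyclic, then the Kn\"orr heights of $B$
are exactly the integers $h$ with $0\leq h<d/2$.
\item[{\rm (iii)}] If $p$ is odd and $D$ is elementary abelian, then every
integer $h$ with $0\leq h\leq d-2$ is a Kn\"orr height of $B$.
\end{itemize}
\end{Corollary}

The proofs do not require the calculation of any endomorphism ring. Tate
duality converts a lower bound for the valuations of all traces into a single
equation $\Tr_1^G(f)=p^a\cdot\Id$. We show in Section \ref{degenSection} that
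a Kn\"orr lattice exists as soon as this equation has a solution for $D$ such
that, modulo the maximal ideal, $f$ has nonzero trace and is triangular
simultaneously with $D$. Such solutions are constructed for cyclic groups in
Section \ref{cyclicSection}, and they are glued together in Section
\ref{glueSection}. The classification of finite simple groups is not used.

\begin{Remark}
Let $\chi$ be an irreducible character of $G$ of defect $a$, and let $g$ be an
element with $\chi(g)\neq0$ whose $p$-part has order $p^n>1$. Wilde \cite{Wilde}
proved that $n<2a$ and conjectured that $n\leq a$. The conjecture has been
proved by Lee \cite{Lee}. Proposition \ref{wildeProp} below extends Wilde's
inequality to arbitrary lattices. The character of a Kn\"orr lattice of an
abelian group vanishes nowhere. Thus Corollary \ref{Cor1} (ii), applied with
$G=D$, shows that for Kn\"orr lattices and $p\geq5$ Wilde's inequality is best
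possible, and that Lee's theorem does not extend to them.
\end{Remark}

\begin{Remark}
Apart from the gap between the two statements of Theorem \ref{Thm2} for
$p\leq5$, one case is left open. We do not decide whether $1$ can be a Kn\"orr
defect when $|D|>p$ and $Z(D)$ is elementary abelian. For unramified $\CO$,
see Poulton \cite{Poulton}. Our constructions use ramified extensions, and we make
no claim about the heights which occur over a fixed ring $\CO$.
\end{Remark}

\section{Preliminaries} \label{prelim}

We refer to \cite{LiBook} and \cite{Navarro} for standard facts on blocks, defect
classes and the Brauer homomorphism. Let $\pi$ be a generator of the maximal
ideal of $\CO$. A bar denotes reduction modulo the maximal ideal. All extensions
of $\CO$ are taken in a fixed algebraic closure of $K$, and they all have residue
field $k$. For an $\CO G$-lattice $U$ and $f\in\End_\CO(U)$ we write
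$\Tr_1^G(f)=\sum_{g\in G}gfg^{-1}$. By Higman's criterion, the endomorphisms of
this form are those which factor through a free $\CO G$-lattice.

Tate duality states that $(\alpha,\beta)\mapsto|G|^{-1}\tr(\beta\alpha)$ induces
a non-degenerate pairing on $\Endbar_{\CO G}(U)$ with values in $K/\CO$; see
\cite[\S 1]{Thev} and \cite[Theorem 1.3, Proposition 2.1]{EGKL}. We need it in
the following form, and we include the short proof.

\begin{Lemma} \label{dualityLemma}
Let $U$ be an $\CO G$-lattice, set $E=\End_{\CO G}(U)$, and let $u\in\CO$.
\begin{itemize}
\item[{\rm (i)}] If $f\in\End_\CO(U)$ satisfies $\Tr_1^G(f)=u\cdot\Id_U$, then
$u\cdot\tr(\alpha)=|G|\cdot\tr(f\alpha)$ for all $\alpha\in E$.
\item[{\rm (ii)}] If $u\cdot\tr(E)\subseteq|G|\CO$, then such an $f$ exists.
\end{itemize}
\end{Lemma}

\begin{proof}
For $\alpha\in E$ we have $\tr(\Tr_1^G(f)\alpha)=|G|\tr(f\alpha)$, whence (i).
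In the situation of (ii), the linear form
$\alpha\mapsto|G|^{-1}u\,\tr(\alpha)$ on the pure sublattice $E$ extends to an
$\CO$-valued form on $\End_\CO(U)$. It is therefore given by
$\alpha\mapsto\tr(f\alpha)$ for some $f\in\End_\CO(U)$. The element
$\Tr_1^G(f)-u\cdot\Id_U$ of $E$ is then orthogonal to $E$ under the trace form.
This form is non-degenerate on the semisimple algebra $K\ten_\CO E$, since $K$
has characteristic zero. This shows (ii).
\end{proof}

We set $\sigma=1/(p-1)$ throughout. For $j\geq1$ we have
$v(j)\leq(j-1)\sigma$. Hence, for $1\leq j\leq p^m$,
\begin{equation} \label{binom}
v\left(\binom{p^m}{j}\right)=m-v(j)\geq m-(j-1)\sigma .
\end{equation}

\section{Exponents and character values}

\begin{Proposition} \label{wildeProp}
Let $U$ be an $\CO G$-lattice with character $\chi$, and let $u$ be a nonzero
element of $\CO$ such that $u\cdot\Id_U$ factors through a free
$\CO G$-lattice. If $\chi(g)\neq0$ and the $p$-part of $g$ has order $p^n>1$,
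then $2v(u)\geq n+\sigma$.
\end{Proposition}

\begin{proof}
We may assume that $\CO$ contains the $|G|$-th roots of unity. The lattice $U$
is the direct sum of the eigenspaces of $g_{p'}$, and $g_p$ has nonzero trace on
one of them. Thus we may assume that $G=\langle g\rangle$ has order $N=p^n$.
Choose homomorphisms $\iota:U\to(\CO G)^m$ and $e:(\CO G)^m\to U$ with
$e\iota=u\cdot\Id_U$. Then $y=\iota e$ satisfies $y^2=uy$, and the image of
the idempotent $y/u$ on $(KG)^m$ is isomorphic to $K\ten_\CO U$. Lift $y$ to a
matrix $Y(x)$ over $\CO[x]$, where $x$ maps to $g$. We have
$$Y(x)(u-Y(x))=(x^N-1)Q(x)$$
for some matrix $Q(x)$ over $\CO[x]$. If $\zeta^N=1$, then $Y(\zeta)/u$ is an
idempotent whose rank is the multiplicity $m_\zeta$ of $\zeta$ as an eigenvalue
of $g$ on $U$.

Suppose that $2v(u)<n+\sigma$. Fix $\zeta$, let $\omega$ be a primitive $p$-th
root of unity, and substitute $x=\zeta(1+(\omega-1)\xi)$ with $\xi\in\CO$. By
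\eqref{binom} we have $v(x^N-1)\geq n+\sigma$. Hence every eigenvalue $\mu$ of
$Y(x)/u$ satisfies $v(\mu(1-\mu))>0$, so it is integral and reduces to $0$ or
$1$. The coefficients of the characteristic polynomial of $Y(x)/u$ are thus
polynomials in $\xi$ which map $\CO$ to $\CO$. Since $k$ is infinite, they
belong to $\CO[\xi]$. Their reductions take only finitely many values on $k$, and
so they are constant. Therefore the number of eigenvalues which reduce to $1$
does not depend on $\xi$. Comparing $\xi=0$ and $\xi=1$ yields
$m_\zeta=m_{\zeta\omega}$ for all $\zeta$. This forces $\chi(g)=0$, a
contradiction.
\end{proof}

The next Lemma is a well-known fact about irreducible characters, and the usual
argument applies to Kn\"orr lattices.

\begin{Lemma} \label{majorLemma}
Let $U$ be a Kn\"orr lattice with character $\chi$ in a block $B=\CO Gb$ with
defect group $D$. For every $z\in Z(D)$ there is an element $g\in G$ with
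$p$-part $z$ such that $\chi(g)\neq0$.
\end{Lemma}

\begin{proof}
Let $\lambda:Z(kG)\to k$ be the central character of $B$, and write $C_g$ for
the class sum of an element $g$. Let $S$ be a simple $kC_G(D)$-module which is
not annihilated by $\Br_D(b)$. Then $\Br_D(C_g)$ acts on $S$ as the scalar
$\lambda(C_g)$. Since $B$ has a defect class, there is a $p'$-element $s$ such that
$\lambda(C_s)\neq0$ and $D$ is a Sylow $p$-subgroup of $C_G(s)$. Set $g=zs$ and
$H=N_G(D)$. Then $D$ is also a Sylow $p$-subgroup of $C_G(g)$. By Sylow's
theorem, $\Br_D(C_s)$ and $\Br_D(C_g)$ are the sums of the $H$-classes of $s$
and of $g$. Taking $p'$-parts maps the second class onto the first, with fibres
of size $|C_H(s):C_H(g)|$, and this index is prime to $p$. As $Z(D)$ acts
trivially on $S$, it follows that $\lambda(C_g)\neq0$. Thus $C_g$ acts as an
automorphism of $U$, and so its trace $|G:C_G(g)|\chi(g)$ is nonzero.
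\end{proof}

\section{Degenerations of lattices} \label{degenSection}

In this section and the next two we fix an integer $a\geq1$ and set $u=p^a$. Let
$P$ be a finite $p$-group. A {\em pair} $(X,\varphi)$ for $P$ consists of a
finite-dimensional $kP$-module $X$ and a $k$-linear endomorphism $\varphi$ of $X$.

\begin{Definition}
A pair is {\em realisable} if it is isomorphic to $(\bar U,\bar f)$, where $U$
is an $\CO'P$-lattice for some extension $\CO'$, and $f\in\End_{\CO'}(U)$
satisfies $\Tr_1^P(f)=u\cdot\Id_U$. The group $P$ is {\em admissible} if there is
a realisable pair $(X,\varphi)$ such that $P$ acts trivially on $X$ and
$\tr(\varphi)=1$.
\end{Definition}

Both notions depend on $a$. Every group of order $p^a$ is admissible, as we see
by taking $U=\CO$ and $f=1$.

\begin{Lemma} \label{movesLemma}
Let $(X,\varphi)$ be a realisable pair for $P$.
\begin{itemize}
\item[{\rm (i)}] The pair $(kP,0)$ is realisable, and finite direct sums of
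realisable pairs are realisable.
\item[{\rm (ii)}] If $X'$ is a $\varphi$-stable submodule of $X$, then
$X'\oplus X/X'$ with the induced endomorphism is realisable.
\item[{\rm (iii)}] If $\psi\in\End_k(X)$ satisfies $\tr(\psi\alpha)=0$ for all
$\alpha\in\End_{kP}(X)$, then $(X,\varphi+\psi)$ is realisable.
\item[{\rm (iv)}] If $\tr(\varphi)\neq0$ and $X$ has a composition series of
$\varphi$-stable submodules, then $P$ is admissible.
\end{itemize}
\end{Lemma}

\begin{proof}
For (i), take $u$ times the projection of $\CO P$ onto $\CO\cdot1$, and for
direct sums pass to a common extension. For the other statements we may assume
that $(X,\varphi)=(\bar U,\bar f)$ with $U$ defined over $\CO$.

For (ii), write $U=U_1\oplus U_2$ as an $\CO$-module, with $\bar U_1=X'$. Set
$\CO'=\CO[\varpi]$, where $\varpi^2=\pi$, and pass to the lattice
$\CO'U_1\oplus\varpi\CO'U_2$. The block matrices of $f$ and of the elements of
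$P$ change according to
$$\begin{pmatrix}M_{11}&M_{12}\\ \pi M_{21}&M_{22}\end{pmatrix}\mapsto
\begin{pmatrix}M_{11}&\varpi M_{12}\\ \varpi M_{21}&M_{22}\end{pmatrix},$$
whence (ii). The orthogonal complement of $\End_{kP}(X)$ in $\End_k(X)$ is
spanned by the elements $g\beta g^{-1}-\beta$, where $g\in P$ and
$\beta\in\End_k(X)$. These lift to the kernel of $\Tr_1^P$, whence (iii).

For (iv) we may assume by (ii) that $P$ acts trivially on $X$. By Lemma
\ref{dualityLemma}, the trace $\tr(f)=u\cdot\rk(U)/|P|$ is rational, and so
$\tr(\varphi)$ is a nonzero element of the prime field. A direct sum of suitably
many copies of $(X,\varphi)$ has trace $1$.
\end{proof}

If $V$ is an $\CO Q$-lattice for a subgroup $Q$ of $G$, and if
$\Tr_1^Q(f)=u\cdot\Id_V$, we denote by $f^G$ the linear endomorphism of
$\Ind_Q^G(V)$ which acts as $f$ on $1\ten V$ and as zero on $g\ten V$ for
$g\notin Q$. Then $\Tr_1^G(f^G)=u\cdot\Id$. The following is an immediate
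consequence.

\begin{Lemma} \label{inductionLemma}
Let $Q$ be an admissible normal subgroup of $P$. There is a realisable pair
$(X,\varphi)$ for $P$ such that $Q$ acts trivially on $X$, and such that
$\tr(\varphi g)$ equals $1$ for $g\in Q$ and $0$ for $g\in P\setminus Q$.
\end{Lemma}

Admissible groups give rise to Kn\"orr lattices. The reason is that a suitable
change of lattice replaces the reduction of the endomorphism algebra by its
algebra of initial forms, as in the theory of Gr\"obner bases.

\begin{Proposition} \label{knorrProp}
Let $B=\CO Gb$ be a block with an admissible defect group $D$. Then $a$ is a
Kn\"orr defect of $B$.
\end{Proposition}

\begin{proof}
We begin with two facts on the permutation module $k[G/D]$. For
$\beta\in\End_{kG}(k[G/D])$ let $s(\beta)$ be the coefficient of the coset $D$ in
$\beta(D)$. Set $H=N_G(D)$. The Brauer construction at $D$ yields an algebra
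homomorphism
$$\End_{kG}(k[G/D])\longrightarrow k[H/D]^{\mathrm{op}},$$
and $s(\beta)$ is the coefficient of $1$ in the image of $\beta$. Multiplication
by $b$ is sent to the image $b_0$ of $\Br_D(b)$ in $k[H/D]$, which is nonzero.
By Brauer's first main theorem, $\Br_D(b)$ is a block of $kH$ with defect group
$D$. Hence $k[H/D]b_0$ is semisimple. A symmetric linear form on a product of
matrix algebras vanishes on nilpotent elements. Thus
\begin{equation} \label{nilp}
s(\beta)=0\quad\text{if $\beta$ is nilpotent and $\beta=b\beta$.}
\end{equation}
Moreover, since $b_0$ is supported on $DC_G(D)/D$, there is $g_0\in C_G(D)$ such
that the endomorphism $\beta_0:gD\mapsto bgg_0D$ satisfies $s(\beta_0)\neq0$.

After extending $\CO$, there is an $\CO D$-lattice $V$ with trivial action on
$\bar V$, and there is $f$ with $\Tr_1^D(f)=u\cdot\Id_V$ and $\tr(\bar f)=1$.
Choose a basis $v_1,\dots,v_m$ of $V$ in which $\bar f$ is upper triangular,
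with diagonal entries $c_1,\dots,c_m$. Set $\CO'=\CO[\varpi]$, where
$\varpi^{2m}=\pi$, and let $V'$ be the $\CO'$-lattice with basis
$v'_i=\varpi^iv_i$. This change of basis multiplies the $(i,j)$-entry of a matrix
by $\varpi^{j-i}$. Therefore $V'$ is stable under $D$ and $f$, the group $D$ acts
trivially on $\bar V'$, and $f$ acts on $\bar V'$ as the diagonal matrix with
entries $c_i$.

Set $U=\Ind_D^G(V)$ and $U'=\Ind_D^G(V')$, and let $E$ and $E'$ be their
endomorphism algebras. We use the bases $g\ten v_i$ and $g\ten v'_i$, where $g$
runs over a transversal of $G/D$. Linear endomorphisms are then block matrices
$(\alpha_{ij})_{1\leq i,j\leq m}$, and we give the block $(i,j)$ the degree
$j-i$. We claim that $\bar E'$ is a graded subalgebra of $\End_k(\bar U')$.
Let $\alpha\in E$ with $\bar\alpha\neq0$. Let $\delta$ be the smallest degree in
which $\bar\alpha$ has a nonzero component, and call this component the initial
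form of $\alpha$. In the basis of $U'$, the blocks of $\varpi^{-\delta}\alpha$
are $\varpi^{j-i-\delta}\alpha_{ij}$. If $j-i<\delta$, then $\alpha_{ij}$ is
divisible by $\varpi^{2m}$, while $j-i-\delta>-2m$. Hence
$\varpi^{-\delta}\alpha$ belongs to $E'$ and reduces to the initial form of
$\alpha$. The initial forms span a space of dimension $\dim_k(\bar E)$. Since
$E$ and $E'$ have the same rank, they span $\bar E'$, which proves the claim.
The grading defines an action of the infinite group $k^\times$ on $\bar E'$ by
algebra automorphisms, and so the radical $J(\bar E')$ is graded as well.

By Lemma \ref{dualityLemma} we have
$|G|^{-1}u\,\tr(\alpha)=\tr(f^G\alpha)\in\CO'$ for $\alpha\in E'$. Let
$\tau(\alpha)$ be the image of this element in $k$. Then
$\tau(\alpha\alpha')=\tau(\alpha'\alpha)$ for all $\alpha,\alpha'\in E'$. The
$kG$-module $\bar U'$ is a direct sum of $m$ copies of $k[G/D]$, and
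$$\tau(\alpha)=\sum_{i=1}^m c_i\,s(\bar\alpha_{ii}).$$
If $\alpha\in bJ(E')$, then the degree zero component of $\bar\alpha$ lies in
$J(\bar E')$. Thus all $\bar\alpha_{ii}$ are nilpotent, and $\tau(\alpha)=0$ by
\eqref{nilp}. On the other hand, $\tau$ takes the nonzero value $s(\beta_0)$ on
the element $g\ten x\mapsto bgg_0\ten x$ of $bE'$.

Thus $\tau$ induces a nonzero symmetric form on the product of matrix algebras
$bE'/bJ(E')$. It follows that $\tau(e)\neq0$ for some primitive idempotent $e$
of $bE'$. The lattice $eU'$ belongs to $\CO'\ten_\CO B$, and its endomorphism
algebra is $\CO'e+eJ(E')e$. Every element of this algebra has a trace of
valuation at least $v(|G|)-a$, with equality if and only if it is invertible. So
$eU'$ is a Kn\"orr lattice of defect $a$.
\end{proof}

\section{Admissible cyclic groups} \label{cyclicSection}

\begin{Proposition} \label{cyclicProp}
Let $n\geq a$ be an integer such that $(p-1)(2a-n)>3$. Then the cyclic group of
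order $p^n$ is admissible.
\end{Proposition}

We keep the hypotheses of this Proposition throughout the section, and we set
$$N=p^n,\qquad w=N/u,\qquad F=(1+t)^N-1\in\CO[t].$$
Note that $N\geq 3$. As in the proof of Proposition \ref{wildeProp}, we are
looking for matrices $y$, $q$ over $\CO[[t]]$ with $y(u-y)=qF$. We obtain them
as multiplication operators on a finite extension of $\CO[[t]]$, in the manner of
a spectral cover. The following Lemma provides the equation of this extension. Its
proof uses the classical projection method for Wiener--Hopf factorisations.

\begin{Lemma} \label{padeLemma}
Let $q$ be an indeterminate. There are $A_0,A_1\in\CO[q,t]$ and a nonzero
polynomial $\delta\in k[q]$ such that
$$\bar A_0=\delta q\,t^w,\qquad \bar A_1=-\delta\,t^{w-1},$$
and such that $t^{2w}$ divides $A_0^2+uA_0A_1+qFA_1^2$.
\end{Lemma}

\begin{proof}
Extend $v$ to the Gauss valuation of $K(q)$, and let $L$ be the completion. Set
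$$\rho=\frac{n+\sigma}2,\qquad r=a-\rho.$$
The hypothesis says that $r>\sigma$. Consider the ring of Laurent series
$A=\sum_{i\in\mathbb Z}a_it^i$ over $L$ such that $v(a_i)+i\sigma$ tends to
infinity as $|i|$ does, and set $\nu(A)=\min_i(v(a_i)+i\sigma)$. Let $\CA$ be
obtained from this ring by adjoining an element $y$ subject to
$$y^2=uy-qF,$$
and set $\nu(A+A'y)=\min(\nu(A),\nu(A')+\rho)$. By \eqref{binom} we have
$\nu(F)\geq n+\sigma=2\rho$, and so $\nu(uy-qF)\geq2\rho$. It follows that
$\nu(\alpha\beta)\geq\nu(\alpha)+\nu(\beta)$ for all $\alpha,\beta\in\CA$.
The ring $\CA$ is complete. It is the direct sum of the closed subring $\CA_+$
of elements involving only nonnegative powers of $t$ and the subspace $\CA_-$ of
elements involving only negative powers. The two projections $\Pi_+$, $\Pi_-$ do
not decrease $\nu$.

The element $\eta=-y/(qwt)$ satisfies $\nu(\eta)=\rho-(n-a)-\sigma=r$. Set
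$$\kappa=\nu(w\eta)=v(w)+r=\rho-\sigma>0 .$$
By \eqref{binom} we have
$\nu(\binom wj\eta^j)\geq\kappa+(j-1)(r-\sigma)$ for $1\leq j\leq w$. Thus
$\gamma=(1+\eta)^w$ satisfies
$$\nu(\gamma-1)\geq\kappa,\qquad\nu(\gamma-1-w\eta)>\kappa.$$
The operator $h\mapsto\Pi_+(\gamma h)$ on $\CA_+$ is therefore invertible by a
geometric series. So there is $h\in\CA_+$ with $\Pi_+(\gamma h)=1$ and
$\nu(h-1)\geq\kappa$. We have
$$\gamma h=1+\Pi_-((\gamma-1)h)=1-\frac y{qt}+\sum_{i\geq1}(a_i+a'_iy)t^{-i},$$
where the last sum is $\Pi_-((\gamma-1-w\eta)+(\gamma-1)(h-1))$. The value of
$\nu$ on this sum is greater than $\kappa$. Hence
$$v(a_i)>\kappa+i\sigma>0,\qquad v(a'_i)>\kappa-\rho+i\sigma=(i-1)\sigma\geq0 .$$
Since $t^w\gamma h=(t-y/(qw))^wh$ belongs to $\CA_+$, only terms with $i\leq w$
occur. We conclude that
\begin{equation} \label{padeEq}
q\,(t-y/(qw))^w\,h=A_0+A_1y,
\end{equation}
where $A_0,A_1\in L[t]$ have degree at most $w$, have integral coefficients, and
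reduce to $qt^w$ and $-t^{w-1}$, respectively.

Let $y_0\in tK[q][[t]]$ be the power series satisfying $y_0^2=uy_0-qF$. Then
$y_0\equiv qwt$ modulo $t^2$. Applying the ring homomorphism $\CA_+\to L[[t]]$
which sends $y$ to $y_0$ to the equation \eqref{padeEq} yields
\begin{equation} \label{padeCong}
A_0+A_1y_0\equiv0\pmod{t^{2w}} .
\end{equation}
This is a finite system of homogeneous linear equations over $K(q)$ for the
coefficients of $A_0$ and $A_1$. Its solutions over $K(q)$ are dense among its
solutions over $L$. Thus it has a solution over $K(q)$ with integral
coefficients and the same reduction. Multiply this solution by a common
denominator in $\CO[q]\setminus\pi\CO[q]$. We obtain $A_0,A_1\in\CO[q,t]$ which
satisfy \eqref{padeCong} and whose reductions are as stated. Finally,
$$A_0^2+uA_0A_1+qFA_1^2=(A_0+A_1y_0)(A_0+A_1(u-y_0))$$
is divisible by $t^{2w}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cyclicProp}]
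With the notation of Lemma \ref{padeLemma}, the polynomial
$t^{-2w}(A_0^2+uA_0A_1+qFA_1^2)$ reduces to $\delta^2q(q+t^{N-2})$. In the
factorial ring $\CO[[t,q]]$ it has an irreducible factor $W$ whose reduction
modulo $\pi$ is divisible by $q+t^{N-2}$. By the Weierstrass preparation theorem
we may take $W$ to be a distinguished polynomial in $q$ over $\CO[[t]]$. If $m$
is its degree, then
$$\bar W=q^{m-1}(q+t^{N-2}).$$
The ring $S_0=\CO[[t,q]]/(W)$ is a domain which is free of rank $m$ over
$\CO[[t]]$. The image of $A_1$ in $S_0$ is nonzero, because it remains nonzero
under the homomorphism $S_0\to k[[t]]$ which sends $q$ to $-t^{N-2}$. The
element $y=-A_0/A_1$ of the field of fractions of $S_0$ satisfies
$$y^2-uy+qF=0 .$$
Thus $y$ lies in the normalisation $S$ of $S_0$. Since $S$ is a finitely generated
reflexive module over the two-dimensional regular local ring $\CO[[t]]$, it is
free, of rank $m$.

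The characteristic polynomial of $q$ on $S$ is $W$. On the free $k[[t]]$-module
$S/\pi S$ we have $y^2=-t^Nq$. So the eigenvalues of $y$ on $S/\pi S$ are $0$,
with multiplicity $m-1$, and one of $\pm t^{N-1}$. As $k[[t]]$ is a principal
ideal domain, $S$ has a basis in which the matrix of $y$ is upper triangular modulo
$\pi$, with these eigenvalues on the diagonal.

Let $C=\langle x\rangle$ be cyclic of order $N$, and identify $\CO C$ with
$\CO[[t]]/(F)$ by $x=1+t$. The chosen basis identifies $M=S/FS$ with
$(\CO C)^m$, and $y^2=uy$ on $M$. Let $\theta$ be the $\CO$-linear endomorphism of
$M$ which projects each copy of $\CO C$ onto $\CO\cdot1$ along the other group
elements. Then $\Tr_1^C(\theta)=\Id_M$. Set $U=yM$, and let $f$ be the
restriction of $y\theta$ to $U$. Then $\Tr_1^C(f)$ is the restriction of $y$ to
$U$, which is $u\cdot\Id_U$.

In $kC$ the element $t^{N-1}$ is the sum of all group elements. Hence $\theta y$
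acts on $\bar M=(kC)^m$ as a block triangular matrix. All its diagonal blocks
are zero except for one, which sends every group element to $\pm1$, with a fixed
sign. This block has trace $\pm1$ and annihilates the radical of $kC$. So
$\bar M$ has a composition series of $\theta y$-stable submodules. The surjective
$\CO C$-homomorphism $y:M\to U$ intertwines $\theta y$ and $f$. Therefore $\bar U$
has a composition series of $\bar f$-stable submodules. Moreover, $f$ and
$\theta y$ are the two compositions of $y:M\to U$ and $\theta:U\to M$, so they
have the same trace. The result follows from Lemma \ref{movesLemma} (iv).
\end{proof}

\section{Gluing realisable pairs} \label{glueSection}

Let $P$ be a finite $p$-group. We write $\epsilon$ for the augmentation of $kP$
and of its nonzero quotient algebras. For a proper two-sided ideal $\fa$ of $kP$
set $\fb=\{y\in kP\mid\fa y=0\}$. We call $\fa$ {\em large} if
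$\fb\subseteq\fa$ and the left module $\fa/\fb$ has a quotient isomorphic to
$kP/\fa$.

\begin{Lemma} \label{largeLemma}
The following ideals of $kP$ are large.
\begin{itemize}
\item[{\rm (i)}] The kernel of $kP\to k[P/R]$, where $R$ is a normal subgroup of
order at least $3$.
\item[{\rm (ii)}] The ideal $(z-1)^2kP$, where $z$ is a central element of order
$p\geq7$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $I$ be the augmentation ideal of $kR$. Since $|R|\geq3$, the ideal $I^2$ is
nonzero, and so it contains the sum of the elements of $R$. This sum generates
$\fb$, and hence $\fb\subseteq\fa^2$. The module
$\fa/\fa^2\cong kP\ten_{kR}I/I^2$ is a nonzero direct sum of copies of $k[P/R]$.
This shows (i). In (ii) we use that $kP$ is free over $k\langle z\rangle$. We
have $\fb=(z-1)^{p-2}kP\subseteq\fa^2$ and $\fa/\fa^2\cong kP/\fa$.
\end{proof}

\begin{Proposition} \label{glueProp}
Let $\fa$ be a large ideal of $kP$, and set $\Lambda=kP/\fa$. Suppose that there
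is a realisable pair $(X,\varphi)$ such that $\fa X=0$ and
$\tr(\varphi z)=\epsilon(z)$ for all $z\in Z(\Lambda)$. Then $P$ is admissible.
\end{Proposition}

\begin{proof}
Call a pair {\em stably realisable} if its direct sum with $(T,0)$ is realisable
for some $kP$-module $T$. Every module is a quotient of a free module. By Lemma
\ref{movesLemma} (i) and (ii), stable realisability is therefore unaffected by
adding or removing summands of the form $(Y,0)$. By Lemma \ref{movesLemma} (iv)
it suffices to show that $(k,1)$ is stably realisable. For a vector $x$ and a
linear form $\xi$ we write $x\ten\xi$ for the linear map $x'\mapsto\xi(x')x$.

\medskip\noindent
{\em Step 1. Let $(Y,\psi)$ be stably realisable with $\fa Y=0$. If $x\in Y$, and
if $\xi$ is a linear form on $Y$ with $\xi(\Lambda x)=0$, then
$(Y,\psi-x\ten\xi)$ is stably realisable.}

Since $\fa$ is large, there is a surjective $kP$-homomorphism
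$\chi:\fa\to\Lambda x$ which vanishes on $\fb$. Choose $y_0\in\fa$ with
$\chi(y_0)=x$. Extend $-\psi\chi$ to a linear map $\beta:kP\to Y$, and define an
endomorphism $\Psi$ of $Y\oplus kP$ by
$$\Psi(x',y)=(\psi(x')+\beta(y),\ \xi(x')y_0).$$
Every $kP$-homomorphism $Y\to kP$ has its image in $\fb$, on which $\beta$
vanishes. Every $kP$-homomorphism $kP\to Y$ annihilates $y_0$. Hence
$\Psi-(\psi\oplus0)$ is orthogonal to all $kP$-endomorphisms, and
$(Y\oplus kP,\Psi)$ is stably realisable by Lemma \ref{movesLemma} (iii).

The map $\Psi$ annihilates the submodule $\Gamma=\{(\chi(y),y)\mid y\in\fa\}$,
and its image is contained in $Y\oplus\fa$. The map $(x',y)\mapsto x'-\chi(y)$
identifies $(Y\oplus\fa)/\Gamma$ with $Y$, and under this identification $\Psi$
induces $\psi-x\ten\xi$. Step 1 follows from Lemma \ref{movesLemma} (ii), applied
to the filtration $\Gamma\subseteq Y\oplus\fa\subseteq Y\oplus kP$.

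\medskip\noindent
{\em Step 2. Let $(Y,\psi)$ be stably realisable with $\fa Y=0$. If
$\psi'\in\End_k(Y)$ satisfies $\tr(\psi'y)=\tr(\psi y)$ for all $y\in\Lambda$,
then $(Y,\psi')$ is stably realisable.}

Write $\psi-\psi'=\sum_ix_i\ten\xi_i$, and define linear forms on $\Lambda$ by
$\lambda_i(y)=\xi_i(yx_i)$. The hypothesis says that $\sum_i\lambda_i=0$. Extend
all forms and maps by zero to $Y\oplus\Lambda$, and let $1$ be the unit element of
the summand $\Lambda$. Then
$$\psi-\psi'=\sum_i\bigl((x_i+1)\ten(\xi_i-\lambda_i)+x_i\ten\lambda_i
-1\ten\xi_i\bigr).$$
Each map of rank at most one on the right is of the kind considered in Step 1.
Subtracting them one at a time from $\psi\oplus0$ proves Step 2.

\medskip\noindent
{\em Step 3.} The linear form $\mu(y)=\tr(\varphi y)-\epsilon(y)$ on $\Lambda$
vanishes on $Z(\Lambda)$, which is the space of fixed points for the conjugation
action of $P$. Thus there are linear forms $\mu_g$ on $\Lambda$ such that
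$\mu(y)=\sum_{g\in P}\mu_g(gyg^{-1}-y)$. The linear endomorphism
$$\omega=\sum_{g\in P}\bigl(g^{-1}(1\ten\mu_g)g-1\ten\mu_g\bigr)$$
of the module $\Lambda$ satisfies $\tr(\omega y)=\mu(y)$ for all $y\in\Lambda$.
By Step 2, applied to $\varphi\oplus0\oplus0$, the pair
$(X\oplus\Lambda\oplus k,\ 0\oplus\omega\oplus1)$ is stably realisable. Since
$\omega$ is orthogonal to all $kP$-endomorphisms, Lemma \ref{movesLemma} (iii)
allows us to replace it by zero. Hence $(k,1)$ is stably realisable.
\end{proof}

\section{Proof of Theorems \ref{Thm1} and \ref{Thm2}}

Let $c_0$ be the smallest integer with $(p-1)c_0>3$. That is, $c_0$ is $4$, $2$,
or $1$, according to whether $p=2$, $p=3$, or $p\geq5$.

\begin{Proposition} \label{exponentProp}
Let $a\geq2$. Every $p$-group $P$ of order at least $p^a$ and of exponent at most
$p^{2a-c_0}$ is admissible.
\end{Proposition}

\begin{proof}
We argue by induction on $|P|$. By Proposition \ref{cyclicProp} we may assume
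that $P$ is not cyclic, and we may also assume that $|P|>p^a$. Choose a normal
subgroup $R$ such that $P/R$ is elementary abelian of order $p^2$. If $p=2$, then
the bound on the exponent forces $a\geq3$. Thus $|R|\geq p^{a-1}\geq3$ in all
cases. The $p+1$ maximal subgroups of $P$ containing $R$ are admissible by
induction. Let $(X,\varphi)$ be the direct sum of the pairs attached to them by
Lemma \ref{inductionLemma}. Then $R$ acts trivially on $X$. Every $g\in P$ lies in
either $1$ or $p+1$ of these subgroups, and so $\tr(\varphi g)=1$. The result
follows from Lemma \ref{largeLemma} (i) and Proposition \ref{glueProp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
For (i) we may assume that $U$ is a Kn\"orr $B$-lattice of defect $a$. The
degrees of the irreducible characters in $B$ are divisible by the $p$-part of
$|G:D|$, and so $a\leq d$. By Lemma \ref{dualityLemma} (ii), the map
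$p^a\cdot\Id_U$ factors through a free $\CO G$-lattice. Lemma \ref{majorLemma},
applied to an element of $Z(D)$ of order $p^n$, and Proposition \ref{wildeProp}
show that $2a\geq n+\sigma>n$.

For (ii) it suffices by Proposition \ref{knorrProp} to show that $D$ is
admissible. If $D$ is abelian, then $c=c_0$, and Proposition \ref{exponentProp}
applies. Suppose that $D$ is nonabelian. We will use the following observation.
Every normal subgroup $Z$ of $D$ of exponent at most $p^{2a-c_0}$ is contained
in an admissible normal subgroup $Q$ of $D$. Indeed, if $|Z|\geq p^a$, then we
take $Q=Z$ and use Proposition \ref{exponentProp}. Otherwise we take for $Q$ a
normal subgroup of order $p^a$ containing $Z$.

\medskip
Suppose first that $p\geq7$, so that $c=c_0$. Apply the observation to $Z=Z(D)$,
and let $(X,\varphi)$ be the pair attached to $Q$ by Lemma
\ref{inductionLemma}. Choose $z\in Z(D)$ of order $p$. Set
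$R=\langle z\rangle$ and $\fa=(z-1)^2kD$. Then $\fa$ is large and $\fa X=0$.
By Proposition \ref{glueProp} we need to show that
$\tr(\varphi y)=\epsilon(y)$ for every $y\in kD$ which is central modulo $\fa$.

The preimages in $D$ of the conjugacy classes of $D/R$ decompose $kD$ into
subspaces which are stable under conjugation and under multiplication by $z$.
So we may assume that $y$ is supported on the preimage of one class
$\mathcal K$. If this preimage is contained in $Q$, then
$\tr(\varphi y)=\epsilon(y)$. Otherwise it is disjoint from $Q$, so
$\tr(\varphi y)=0$, and we need to show that $\epsilon(y)=0$. The image of $y$ in
$k[D/R]$ is a multiple of the class sum of $\mathcal K$, which settles the case
$|\mathcal K|>1$. If $\mathcal K=\{gR\}$, then $y=gy'$ with $y'\in kR$. Since
$g\notin Z(D)$, some element of $D$ conjugates $g$ to $gz$, and hence conjugates
$y$ to $zy$. Therefore $(z-1)y'\in(z-1)^2kR$. This implies that
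$\epsilon(y)=\epsilon(y')=0$, as required.

\medskip
Suppose now that $p\leq5$. Choose a normal subgroup $R$ of $D$ of order $p$ if
$p$ is odd, and of order $4$ if $p=2$. Let $Z$ be the preimage in $D$ of
$Z(D/R)$. If an element of a $p$-group is central modulo a normal subgroup of
order $p$, then its $p$-th power is central. Applying this once if $p$ is odd, and
twice if $p=2$, we see that $Z$ has exponent at most
$$|R|\,p^n=p^{n+c-c_0}\leq p^{2a-c_0}.$$
Let $Q$ be an admissible normal subgroup containing $Z$, and let $(X,\varphi)$ be
the pair attached to it by Lemma \ref{inductionLemma}. Then $R$ acts trivially on
$X$. Let $y$ be a class sum of $D/R$. If the class is central, then
$\tr(\varphi y)$ and $\epsilon(y)$ are both $1$. Otherwise the size of the class is
divisible by $p$, and the class is either contained in $Q/R$ or disjoint from it,
so both are $0$. By Lemma \ref{largeLemma} (i) and Proposition \ref{glueProp}, the
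group $D$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
This is the case $c=1$ of Theorem \ref{Thm2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor1}]
In (i) the hypothesis is that $d\geq c+2$. Since $n\leq d$, Theorem \ref{Thm2}
(ii) applies with $a=d-1$. In (ii) we have $n=d$, so the condition $n<2a$ is
equivalent to $d-a<d/2$. If $d\geq2$, then this condition implies $a\geq2$, and
the statement follows from Theorem \ref{Thm2}. If $d=1$, then Theorem \ref{Thm2}
(i) leaves only the height zero, which is attained by an absolutely irreducible
lattice. In (iii) we have $n=1$ and $c\leq2$, so Theorem \ref{Thm2} (ii) applies
whenever $2\leq a\leq d$.
\end{proof}

\end{document}
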